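\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\supp}{\mathrm{supp}}
\title{Hyperbolic structures on subgroups of Houghton groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The cobounded actions of a group on hyperbolic spaces form a poset, which Genevois and Tournier computed for the Houghton groups $H_n$. We compute it for every subgroup of a Houghton group, with no assumption on the index, on finite generation, or on the number of rays. In particular, all the focal structures come from trees, and a finite-index subgroup of $H_n$ has exactly $n$, $\aleph_0$, or $2^{\aleph_0}$ of them, according to an explicit criterion. As an application, we obtain permutational Houghton groups of type $F_\infty$ with any prescribed finite number of focal structures.
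\end{abstract}

\tableofcontents

\section{Introduction}

Following \cite{ABO}, given two generating sets $X,Y$ of a group $G$, one writes $X \preceq Y$, and says that $Y$ \emph{dominates} $X$, if $Y$ is bounded for the word metric of $X$. Two generating sets that dominate each other are equivalent, and a \emph{hyperbolic structure} is the class $[X]$ of a generating set whose Cayley graph is hyperbolic. These classes form a poset $\mathcal{H}(G)$. Computing it amounts to classifying the cobounded actions of $G$ on hyperbolic spaces.

Such a computation has been carried out for lamplighter groups with finite cyclic lamps \cite{Bal} and for several families of metabelian groups \cite{AR,ABR23,ABR24}. The global shape of the poset is also known for Thompson's group $F$ \cite{BFFZ} and for groups acting geometrically and positively on horocyclic products \cite{Cap}. The work closest to ours is due to Genevois and Tournier \cite{GT}. They determine $\mathcal{H}(H_n)$ for the Houghton groups $H_n$, $n \geq 2$, proving that there is exactly one focal structure for each of the $n$ rays.

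In this article, we extend their theorem to all the subgroups of Houghton groups. This class is much more varied than the groups $H_n$ themselves. It contains lamplighter groups, permutational wreath products, subdirect products of such groups, and groups that are not finitely generated; see \cite{CKM} for the structure of the subgroups of full Hirsch length. Even for subgroups of finite index, the answer turns out to be quite different from the answer for $H_n$.

Let $S$ be a set, and let $\mathcal{R}(S):=S \times \mathbb{N}$ be the disjoint union of the rays $R_s:=\{s\} \times \mathbb{N}$. The \emph{Houghton group} $H(S)$ consists of the permutations $g$ of $\mathcal{R}(S)$ for which there exist integers $\lambda_s(g)$, only finitely many of them non-zero, such that
$$g(s,k)=(s,k+\lambda_s(g)) \text{ for all but finitely many } (s,k) \in \mathcal{R}(S).$$
For $S=\{1,\ldots,n\}$, this is the group $H_n$ of \cite{Hou}. Each $\lambda_s$ is a morphism to $\mathbb{Z}$.

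Our description relies on a family of posets $\mathcal{P}_m$, $m \geq 1$. Let $t$ denote the shift $(k,i) \mapsto (k+1,i)$ of $Z:=\mathbb{Z} \times \{1,\ldots,m\}$, and call its orbits \emph{lines}. The \emph{level} of $(k,i)$ is $k$. Given a union of lines $\Omega$, we write $\Omega_{<k}$ for the set of its points of level $<k$, and $\Sym^+(\Omega)$ for the group of the permutations of $\Omega$ that fix some $\Omega_{<k}$ pointwise. A subgroup $K \leq \Sym^+(\Omega)$ is \emph{closed} if it contains every $u \in \Sym^+(\Omega)$ that agrees, on each $\Omega_{<k}$, with some element of $K$.

\begin{definition}
A \emph{pattern} is a pair $(\Omega,K)$, where $\Omega \subset Z$ is a possibly empty union of lines and where $K \leq \Sym^+(\Omega)$ is a closed subgroup that is normalised by $t$ and has finite orbits. We write $(\Omega,K) \leq (\Omega',K')$ if $\Omega \subset \Omega'$ and if every element of $K'$ stabilises $\Omega$ and restricts to an element of $K$. The poset of patterns is denoted by $\mathcal{P}_m$.
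\end{definition}

Now, let $G \leq H(S)$ be a subgroup. A \emph{ray character} of $G$ is an epimorphism $\chi : G \twoheadrightarrow \mathbb{Z}$ for which the set
$$I_\chi:=\{ s \in S \mid \lambda_s|_G \text{ is a positive multiple of } \chi\}$$
is non-empty. For each ray character, fix an element $t \in G$ with $\chi(t)=-1$. Exactly $m_\chi:=\sum_{s \in I_\chi} |\lambda_s(t)|$ orbits of $\langle t \rangle$ have an infinite intersection with $\bigcup_{s \in I_\chi} R_s$. We identify their union with $Z=\mathbb{Z} \times \{1,\ldots,m_\chi\}$ in such a way that $t$ becomes the shift. A pattern $(\Omega,K) \in \mathcal{P}_{m_\chi}$ is \emph{admissible} if, for every $k \in \mathbb{Z}$:
\begin{itemize}
	\item[(A1)] every element of $K$ agrees on $\Omega_{<k}$ with an element of $\ker(\chi)$;
	\item[(A2)] every point of $Z \backslash \Omega$ has an infinite orbit under the pointwise stabiliser of $\Omega_{<k}$ in $\ker(\chi)$.
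\end{itemize}
Finally, let $\mathcal{H}_\chi(G) \subset \mathcal{H}(G)$ consist of the lineal structure $\mathcal{L}_\chi:=[\ker(\chi) \cup \{t\}]$ and of the focal structures whose Busemann morphisms are positive multiples of $\chi$. (The terminology is recalled in Section~\ref{section:Prelim}.) Our main result is the following.

\begin{thm}\label{thm:Main}
Let $S$ be a set and $G \leq H(S)$ an arbitrary subgroup.
\begin{itemize}
	\item[(i)] Every non-trivial hyperbolic structure of $G$ is lineal or focal. The lineal structures are parametrised by the non-zero morphisms $G \to \mathbb{R}$ up to scaling, and they strictly dominate only the trivial structure.
	\item[(ii)] Every focal structure belongs to $\mathcal{H}_\chi(G)$ for a unique ray character $\chi$, and it is given by the Bass--Serre tree of a decomposition of $G$ as an ascending HNN extension.
	\item[(iii)] For every ray character $\chi$, the poset $\mathcal{H}_\chi(G)$ is isomorphic to the poset of the admissible patterns in $\mathcal{P}_{m_\chi}$. Its smallest element is $\mathcal{L}_\chi$ and its largest element is $[\Fix_G(Z_{<0}) \cup \{t\}]$.
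	\item[(iv)] A non-trivial structure dominated by an element of $\mathcal{H}_\chi(G)$ belongs to $\mathcal{H}_\chi(G)$.
\end{itemize}
\end{thm}

The isomorphism in $(iii)$ is explicit; see Section~\ref{section:Patterns}. Notice that, as a consequence, a subgroup of $H_n$ has at most $n$ maximal focal structures, and every focal structure is dominated by one of them. When $G$ contains the finitary alternating group, all the patterns are admissible, so $\mathcal{H}_\chi(G)$ depends only on the integer $m_\chi$. This leads to:

\begin{cor}\label{cor:FiniteIndex}
Let $n \geq 2$, let $G \leq H_n$ be a finite-index subgroup, and write $\lambda_i(G)=m_i \mathbb{Z}$ with $m_i \geq 1$. The ray characters of $G$ are the $n$ morphisms $\chi_i:=\lambda_i/m_i$, and $\mathcal{H}_{\chi_i}(G) \simeq \mathcal{P}_{m_i}$. The number of focal hyperbolic structures of $G$ is
$$\left\{ \begin{array}{ll} n & \text{if } \max_i m_i=1, \\ \aleph_0 & \text{if } \max_i m_i \in \{2,3\}, \\ 2^{\aleph_0} & \text{if } \max_i m_i \geq 4. \end{array} \right.$$
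\end{cor}

The case $G=H_n$ recovers \cite[Theorem~1.1]{GT}, which our proof does not use. But $H_n$ has a subgroup of index two with infinitely many focal structures, and a subgroup of index four with uncountably many. Theorem~\ref{thm:Main} also determines the hyperbolic structures of the groups that only virtually embed into a Houghton group (Corollary~\ref{cor:Virtual}). On the other hand, its conclusion about trees fails for the two-dimensional analogue of $H_2$ (Remark~\ref{remark:Plane}).

As in \cite{BFFZ,GT}, the proof has two steps: we first find the maximal focal structures, and then we describe what lies below them. The arguments of \cite{GT} rely on explicit transpositions and cycles, which an arbitrary subgroup need not contain. Instead, we convert the confining subsets of \cite{CCMT} into a norm that is contracted by conjugation, and we move the supports of permutations, at a controlled cost, by means of a normed version of Neumann's separation lemma. The norm induces a pseudo-metric on $\mathcal{R}(S)$. Its isolated points give $\Omega$, and the limits of elements of small norm give $K$. The idea of encoding focal structures by closed subobjects of a completion goes back to \cite{AR,ABR24}, in the setting of metabelian groups.

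\paragraph{Permutational Houghton groups.} A group $\Gamma$ acting on $S$ permutes the rays of $\mathcal{R}(S)$, and one can form $H(S) \rtimes \Gamma$. With $S$ and $\Gamma$ finite, this construction is used in \cite{GT} to produce groups with any given finite number of focal structures. The final remark of \cite{GT} suggests that examples of type $F_\infty$ should arise from an oligomorphic action of a Thompson-like group on an infinite set. Since Theorem~\ref{thm:Main} allows infinitely many rays, we can confirm that this strategy works.

\begin{thm}\label{thm:Perm}
Let $\Gamma$ be a group acting on a set $S$ of size at least two.
\begin{itemize}
	\item[(i)] If every quasimorphism of $\Gamma$ is bounded, then the focal hyperbolic structures of $H(S) \rtimes \Gamma$ are pairwise non-comparable and in bijection with the points of $S$ fixed by $\Gamma$.
	\item[(ii)] Assume that $S$ is infinite, that $\Gamma$ has finitely many orbits in $S^r$ for every $r \geq 1$, and that the pointwise stabiliser of every finite (possibly empty) subset of $S$ is of type $F_\infty$. Then $H(S) \rtimes \Gamma$ is of type $F_\infty$.
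\end{itemize}
In particular, if Thompson's group $T$ acts on the disjoint union $S$ of $\mathbb{Z}[1/2]/\mathbb{Z}$ with $k \geq 0$ fixed points, then $H(S) \rtimes T$ is of type $F_\infty$ and has exactly $k$ focal hyperbolic structures.
\end{thm}

\section{Preliminaries}\label{section:Prelim}

This section contains the background we need on hyperbolic structures and Houghton groups, together with two general lemmas about norms. Groups act on the left, and $\Fix_G(U)$ is the pointwise stabiliser of $U$ in $G$. Once an element $t$ is specified, $\tau$ always denotes the conjugation $g \mapsto tgt^{-1}$.

\paragraph{Hyperbolic structures.} We refer to \cite[Section~3]{CCMT} and \cite[Sections~3 and~4]{ABO} for the facts stated in this paragraph. Given $\mathcal{X}=[X] \in \mathcal{H}(G)$, a subset of $G$ is \emph{$\mathcal{X}$-bounded} if it is bounded for the word metric of $X$. Thus, $\mathcal{X} \preceq \mathcal{Y}$ if and only if every $\mathcal{Y}$-bounded subset is $\mathcal{X}$-bounded. By the Milnor--\v{S}varc lemma, every cobounded action on a geodesic hyperbolic space defines a hyperbolic structure, whose Cayley graphs are equivariantly quasi-isometric to the space.

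A hyperbolic structure is \emph{trivial} if the Cayley graph is bounded; \emph{lineal} if its boundary has two points; \emph{focal} if its boundary is infinite and contains a point fixed by $G$, necessarily unique; and \emph{of general type} otherwise. In the last case, $G$ contains a non-abelian free group.

If $G$ fixes a point $\xi$ at infinity, the horofunctions at $\xi$ yield a homogeneous quasimorphism $\beta : G \to \mathbb{R}$, the \emph{Busemann quasimorphism}. It satisfies $|\beta(g)| \leq d(1,g)$, and $\beta(g)>0$ exactly when $g$ is loxodromic with attracting point $\xi$. It is non-zero for lineal and focal structures. The structure is \emph{regular} if $\beta$ is a morphism, in which case $\beta$ is determined by the structure up to a positive factor. On an amenable group, every homogeneous quasimorphism is a morphism.

A lineal structure dominates only itself and the trivial structure. It is \emph{oriented} if $G$ fixes both points at infinity. Every non-zero morphism $\varphi : G \to \mathbb{R}$ defines an oriented lineal structure $\mathcal{L}_\varphi$, whose bounded subsets are those on which $\varphi$ is bounded. If $G$ is amenable, every oriented lineal structure arises in this way, from a morphism that is unique up to scaling; see also \cite[Section~2]{GT}.

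\paragraph{Contracted norms.} We allow our norms to vanish on non-trivial elements.

\begin{definition}
A \emph{norm} on a group $N$ is a map $|\cdot| : N \to [0,+\infty)$ such that $|1|=0$, $|g^{-1}|=|g|$, and $|gh| \leq |g|+|h|$ for all $g,h \in N$. It is \emph{contracted} by an automorphism $\tau$ if there exists $0<\theta<1$ such that $|\tau(g)|=\theta |g|$ for every $g \in N$.
\end{definition}

For a contracted norm, the triangle inequality gives
\begin{equation}\label{eq:Commutator}
(1-\theta)|g| \leq |g^{-1}\tau(g)| \leq 2|g| \text{ for every } g \in N.
\end{equation}
Our next lemma combines the construction of confining subsets from \cite[Section~4]{CCMT} with the classical metrisation argument of Birkhoff and Kakutani. In the abelian setting, compare with the pseudo-valuations of \cite{ABR24}.

\begin{lemma}\label{lem:Norm}
Let $\mathcal{X}$ be a regular focal structure of a group $G$, with Busemann morphism $\beta$. Set $N:=\ker(\beta)$ and let $t \in G$ satisfy $\beta(t)<0$. Then $N$ is not $\mathcal{X}$-bounded, and it admits a norm contracted by $\tau$ whose bounded subsets are exactly the $\mathcal{X}$-bounded subsets of $N$.
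\end{lemma}

\begin{proof}
If the normal subgroup $N$ were bounded, it would move all the vertices of the Cayley graph by a bounded amount. Then $G$ would act on the boundary through an abelian group, so it would preserve the pair of fixed points of $t$, and $\mathcal{X}$ would be lineal.

Set $B_r:=\{g \in N \mid d(1,g) \leq r\}$. For $g \in B_r$, the sequences $(t^{-k})_{k \geq 0}$ and $(gt^{-k})_{k \geq 0}$ are quasi-geodesic rays with the same endpoint, whose constants do not depend on $g$ and whose origins are at distance $\leq r$. By hyperbolicity, there is a constant $C_1$, independent of $r$ and $g$, such that the following holds for every $k$ larger than some $k_0(r)$: there exists $l$ with $d(t^{-l},gt^{-k}) \leq C_1$. Applying $\beta$ to $t^lgt^{-k}$, we find that $|l-k| \leq C_1/|\beta(t)|$. Therefore, there is a constant $C$, independent of $r$, such that $\tau^k(B_r) \subset B_C$ for every $k > k_0(r)$.

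Consider the bounded symmetric set
$$Q:=\{ g \in N \mid \tau^k(g) \in B_C \text{ for every } k \geq 0\}.$$
We have $1 \in \tau(Q) \subset Q$, and a subset of $N$ is $\mathcal{X}$-bounded if and only if it lies in some $\tau^{-k}(Q)$. In particular, $\tau^p(Q^3) \subset Q$ for some $p \geq 1$. The function
$$\nu(g):=\inf \{ 2^{-j} \mid j \in \mathbb{Z}, \ g \in \tau^{pj}(Q)\}$$
satisfies $\nu(abc) \leq 2 \max(\nu(a),\nu(b),\nu(c))$. It follows by induction over $r$ that $\nu(g_1 \cdots g_r) \leq 2 \sigma$, where $\sigma:=\sum_i \nu(g_i)$. Indeed, there is an index $i$ such that $\sum_{j<i}\nu(g_j)$ and $\sum_{j>i} \nu(g_j)$ are both $\leq \sigma/2$, and then $\nu$ is at most $\sigma$ on each of $g_1 \cdots g_{i-1}$, $g_i$, and $g_{i+1} \cdots g_r$. Thus, the norm
$$|g|_0:= \inf \left\{ \nu(g_1)+ \cdots + \nu(g_r) \mid g=g_1 \cdots g_r \right\}$$
lies between $\nu/2$ and $\nu$. Moreover, $|\tau^p(g)|_0=|g|_0/2$. It remains to set $\theta:=2^{-1/p}$ and $|g|:=\sum_{i=0}^{p-1} \theta^{-i} |\tau^i(g)|_0$.
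\end{proof}

We will also need a normed version of Neumann's separation lemma \cite{Neu}.

\begin{lemma}\label{lem:Neumann}
Let $M$ be a normed group acting on a set, and $W$ a finite subset. Assume that, for every $w \in W$, there is a bounded $B \subset M$ such that $Bw$ is infinite. Then there exists a bounded sequence $h_1,h_2,\ldots \in M$ such that the $h_jW$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Say that a sequence $(h_j)$ \emph{expels} $w$ if $h_jw$ eventually leaves every finite set. It suffices to find a bounded sequence that expels all the points of $W$, and to extract a subsequence. We argue by induction over the size of $W$. Fix $w \in W$ and a bounded sequence $(h_j)$ expelling the other points. If it does not expel $w$, we can assume after an extraction that $h_jw$ is constant, and then, replacing $h_j$ with $h_1^{-1}h_j$, that $h_jw=w$. Let $(b_i)$ be a bounded sequence expelling $w$. Choose indices $j(i)$ successively so that the sets $b_ih_{j(i)}(W \backslash \{w\})$ are pairwise disjoint. Then $(b_ih_{j(i)})$ is bounded and expels every point of $W$.
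\end{proof}

With the zero norm, we get the usual statement: a finite set of points with infinite orbits can be moved off any given finite set.

\paragraph{Ascending HNN extensions.} Let $\chi : G \twoheadrightarrow \mathbb{Z}$ be an epimorphism with kernel $N$, and let $t \in G$ satisfy $\chi(t)=-1$. A subgroup $A \leq N$ is \emph{confining} if $\tau(A) \subset A$ and $N=\bigcup_{k \geq 0} \tau^{-k}(A)$. Then $G$ is an ascending HNN extension of $A$, and its Bass--Serre tree defines the hyperbolic structure $\mathcal{T}(A):=[A \cup \{t\}]$. If $A=N$, this is $\mathcal{L}_\chi$. Otherwise, it is focal with Busemann morphism $\chi$.

\begin{lemma}\label{lem:HNN}
Let $A,A' \leq N$ be confining subgroups.
\begin{itemize}
	\item[(i)] A subset of $N$ is $\mathcal{T}(A)$-bounded if and only if it lies in some $\tau^k(A)$. Hence $\mathcal{T}(A) \preceq \mathcal{T}(A')$ if and only if $\tau^c(A') \subset A$ for some $c \in \mathbb{Z}$.
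	\item[(ii)] If a regular focal structure is dominated by $\mathcal{T}(A)$, then its Busemann morphism is a positive multiple of $\chi$.
	\item[(iii)] Two hyperbolic structures with Busemann morphism $\chi$ coincide as soon as they have the same bounded subsets in $N$.
\end{itemize}
\end{lemma}

\begin{proof}
An element of $N$ of length $\leq r$ over $A \cup \{t\}$ lies in $\tau^{-r}(A)$, and the elements of $\tau^{-r}(A)$ have length $\leq 2r+1$. This proves $(i)$. In $(ii)$, the subgroup $A$ is bounded, so the Busemann morphism $\beta$ vanishes on $A$, and hence on $N$. Thus $\beta=c\chi$ with $c \neq 0$. If $c<0$, Lemma~\ref{lem:Norm} applies to $t^{-1}$ and shows that $N=\bigcup_{k \geq 0}\tau^{-k}(A)$ is bounded, which the same lemma forbids. Finally, for both structures in $(iii)$, a subset of $G$ is bounded if and only if it lies in $B \cdot \{t^{-r},\ldots,t^r\}$ for some $r$ and some bounded $B \subset N$.
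\end{proof}

\paragraph{Houghton groups.} The intersection of the kernels of the $\lambda_s$ is the group $\mathfrak{S}_\infty$ of the finitely supported permutations of $\mathcal{R}(S)$. It is locally finite and it contains all the commutators of $H(S)$. In particular, the subgroups of $H(S)$ are amenable.

\begin{lemma}\label{lem:Lineal}
Every non-trivial hyperbolic structure of a subgroup $G \leq H(S)$ is either oriented lineal or regular focal.
\end{lemma}

\begin{proof}
By amenability, we only have to exclude non-oriented lineal structures. In such a structure, some $g \in G$ swaps the endpoints of a loxodromic element $u$. The Busemann morphism of the index-two subgroup fixing these endpoints has opposite signs on $u$ and $gug^{-1}$. So it does not vanish on $gug^{-1}u^{-1}$, although this element has finite order.
\end{proof}

For $u \in H(S)$, consider the finite set $I(u):=\{ s \in S \mid \lambda_s(u)<0\}$. The group $\langle u \rangle$ has finitely many infinite orbits. Followed backwards, each of them goes to infinity in a ray $R_s$ with $s \in I(u)$; and, up to a finite set, such a ray is the union of the negative halves of $|\lambda_s(u)|$ orbits. Given a finite subset $I \subset S$, an \emph{$I$-tail} is the union of one subray of $R_s$ for each $s \in I$.

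\begin{fact}\label{fact:Tail}
For every $u \in H(S)$, there is an $I(u)$-tail $U$ such that, given any $f \in \mathfrak{S}_\infty$, the permutation $u^kfu^{-k}$ fixes $U$ pointwise for every large $k$.
\end{fact}

Indeed, if $U$ is an $I(u)$-tail on which $u^{-1}$ acts by translations, then $u^{-k}U$ is eventually disjoint from $\supp(f)$. We will also use without further comment that finitely many non-zero morphisms from a group to $\mathbb{R}$ are simultaneously non-zero on some element.

\section{Maximal focal structures}

Our first goal is to identify the possible Busemann morphisms of a subgroup of $H(S)$ and, for each of them, a subgroup that is forced to be bounded.

\begin{thm}\label{thm:Largest}
Let $G \leq H(S)$ be a subgroup and $\mathcal{X}$ a focal hyperbolic structure of $G$. The Busemann morphism of $\mathcal{X}$ is a positive multiple of a ray character $\chi$. Moreover, with $t$ and $Z$ associated to $\chi$ as in the introduction, $\Fix_G(Z_{<0})$ is $\mathcal{X}$-bounded.
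\end{thm}

Section~\ref{section:Finitary} deals with one loxodromic element at a time. The theorem is deduced in Section~\ref{section:Busemann} by letting this element vary.

\subsection{Finitely supported permutations}\label{section:Finitary}

In this subsection, $t$ is a permutation of a set $\mathcal{R}$ with finitely many infinite orbits, which we call lines. We identify their union $V$ with $\mathbb{Z} \times \{1,\ldots,p\}$ so that $t$ is the shift, and we set $Y:=\mathcal{R} \backslash V$.

\begin{fact}\label{fact:Orbit}
Let $M \leq \Sym(\mathcal{R})$ be a subgroup normalised by $t$. If an $M$-orbit $O$ is infinite or meets $Y$, then $t^aO=O$ for some $a \geq 1$.
\end{fact}

This holds because $t$ permutes the $M$-orbits and because $O$ contains either a periodic point of $t$ or two points of the same line.

\begin{prop}\label{prop:Finitary}
Let $L$ be a group of finitely supported permutations of $\mathcal{R}$ that is normalised by $t$ and endowed with a norm contracted by $\tau$. Then $L_0:=\Fix_L(V_{<0})$ is bounded.
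\end{prop}

\begin{proof}
Write $V=V^f \sqcup V^\infty$, where $V^f$ is the set of the points of $V$ with finite $L$-orbits. Both sets are unions of lines. By Fact~\ref{fact:Orbit}, an orbit that meets both $V$ and $Y$ is infinite, so $V^f$ is $L$-invariant.

By the same fact, each line of $V^\infty$ contains a point $x$ such that $gx=t^ax$ for some $g \in L$ and $a \geq 1$. Conjugating by powers of $t$, we find a constant $c \geq 0$ such that, for every $x$ in the set $V^\infty_{\geq c}$ of the points of $V^\infty$ of level $\geq c$, such a $g$ exists in $L_0$. The elements
$$\tau^{(k-1)a}(g) \cdots \tau^a(g) g \in L_0, \quad k \geq 1,$$
have norm at most $|g|/(1-\theta)$ and send $x$ to $t^{ka}x$. Setting
$$D:= Y \cup L_0 \cdot V^\infty_{\geq c},$$
we deduce that, for every $w \in D \cap V$, there is a bounded $B \subset L_0$ such that $Bw$ is infinite.

The set $D$ is $L_0$-invariant. Indeed, assume that $g \in L_0$ sends $y \in Y$ to $x \in V$. Then $x \in V^\infty$, and $\tau^a(g)y=t^ax \in V^\infty_{\geq c}$ whenever $a$ is a large multiple of the period of $y$. Hence $x \in L_0 \cdot V^\infty_{\geq c}$. Moreover, $D$ is disjoint from $V_{<0}$ and $tD \subset D$. Consequently, $W:=D \backslash tD$ is a finite subset of $D \cap V$.

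\begin{claim}\label{claim:D}
The elements of $L$ supported in $D$ form a bounded set.
\end{claim}

According to Lemma~\ref{lem:Neumann}, there exist a constant $C$ and elements $h_1,h_2,\ldots \in L_0$ of norm $\leq C$ such that the $h_jW$ are pairwise disjoint. Let $g \in L$ be supported in $D$, and let $r$ denote the size of its support. Fix a finite set $E$ that contains the supports of $g,h_1,\ldots,h_{r+1}$ and that is the union of a $t$-invariant subset of $Y$ with all the points of $V$ of levels $0,\ldots,k$, for some $k$. Let $\mathcal{E}$ be the finite set of the elements of $L$ whose supports have size $r$ and lie in $E \cap D$.

Given $f \in \mathcal{E}$, there is some $j \leq r+1$ such that $h_jW$ is disjoint from $\supp(f)$. Since $h_j$ stabilises $E$ and $D$, the support of $h_j^{-1}fh_j$ lies in $(E \cap D) \backslash W = E \cap tD$. So the support of $f':=\tau^{-1}(h_j^{-1}fh_j)$ lies in $t^{-1}E \cap D \subset E \cap D$. In other words, $f' \in \mathcal{E}$. But
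$$|f| \leq 2C + \theta |f'|.$$
Choosing $f$ of maximal norm in $\mathcal{E}$, we obtain $|g| \leq |f| \leq 2C/(1-\theta)$. This proves Claim~\ref{claim:D}.

\begin{claim}\label{claim:FiniteOrbits}
There exist $c' \geq 0$ and a bounded subset $B \subset \tau^{-c'}(L_0)$ such that every element of $L_0$ agrees on $V^f$ with an element of $B$.
\end{claim}

Let $\pi : L \to \Sym(V^f)$ be the restriction, and let $P_k$ denote the pointwise stabiliser of $V^f_{<k}$ in $\pi(L)$. The finitely many points of $V^f$ of level $0$ have finite orbits, so $P_1$ has finite index in $P_0$. Fix a finite subset $F \subset L$ such that $P_0=\pi(F)P_1$, and a constant $c' \geq 0$ such that $F \subset \tau^{-c'}(L_0)$.

Let $g \in L_0$. Choose $k$ so that $\pi(g)$ and the elements of $\pi(F)$ are supported on the levels $0,\ldots,k$, and let $\mathcal{E}$ now denote the finite group of all the elements of $\pi(L)$ supported on these levels. Every $u \in \mathcal{E}$ can be written as $\pi(f)\tau(u')$ with $f \in F$ and $u' \in \mathcal{E}$. Iterating, we find for every $j \geq 1$ that
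$$\pi(g)= \pi \left( f_0 \tau(f_1) \cdots \tau^{j-1}(f_{j-1}) \tau^j(e_j) \right),$$
where the $f_i$ belong to $F$ and where $e_j$ belongs to a fixed finite set of lifts of the elements of $\mathcal{E}$. For $j$ large, $\tau^j(e_j)$ lies in $L_0$ and has norm $\leq 1$. The product above then lies in $\tau^{-c'}(L_0)$ and has norm at most $1+\max_{f \in F}|f|/(1-\theta)$. This proves Claim~\ref{claim:FiniteOrbits}.

To conclude, let $g \in L_0$, and let $b \in B$ agree with $g$ on $V^f$. Then $\tau^{c+c'}(b^{-1}g)$ is supported in $Y \cup V^\infty_{\geq c} \subset D$. By Claim~\ref{claim:D}, its norm is bounded independently of $g$, and so is the norm of $g$.
\end{proof}

\subsection{Possible Busemann morphisms}\label{section:Busemann}

\begin{proof}[Proof of Theorem~\ref{thm:Largest}.]
Let $\beta$ be the Busemann morphism of $\mathcal{X}$. Set $N:=\ker(\beta)$ and $L:=G \cap \mathfrak{S}_\infty$. Since $L$ is a torsion group, $L \leq N$. Since $L$ contains all the commutators of $G$, Lemma~\ref{lem:Norm} and (\ref{eq:Commutator}) show that $L$ is unbounded. On the other hand:

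\begin{fact}\label{fact:Sources}
If $u \in G$ satisfies $\beta(u)<0$, then $\Fix_L(U)$ is bounded for every subset $U$ containing an $I(u)$-tail.
\end{fact}

Indeed, if $V$ is the union of the infinite orbits of $u$, then $U$ contains $V_{<-k}$ for some $k$. So $\Fix_L(U)$ lies in $u^{-k}\Fix_L(V_{<0})u^k$, which is bounded by Lemma~\ref{lem:Norm} and Proposition~\ref{prop:Finitary}.

\begin{claim}\label{claim:Ray}
The morphism $\beta$ is a positive multiple of some $\lambda_s|_G$.
\end{claim}

Rescale $\beta$ so that $\beta(t_0)=-1$ for some $t_0 \in G$. If the claim fails, the morphisms
$$\mu_s:= \lambda_s|_G + \lambda_s(t_0) \beta, \quad s \in I(t_0),$$
are all non-zero. So we can find $g \in G$ such that $|\mu_s(g)|>2|\lambda_s(t_0)|$ for every $s \in I(t_0)$. Choose $p \in \mathbb{Z}$ so that $u:=gt_0^p$ satisfies $-1 \leq \beta(u)<0$. Then $v:=ut_0^{-2}$ satisfies $1 \leq \beta(v)<2$. For $s \in I(t_0)$, we have $\mu_s(u)=\mu_s(v)=\mu_s(g)$, so $\lambda_s(u)$ and $\lambda_s(v)$ both have the sign of $\mu_s(g)$. For $s \notin I(t_0)$, we have $\lambda_s(v) \leq \lambda_s(u)$. Hence $I(u) \subset I(v)$.

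Let $U$ be the $I(v)$-tail given by Fact~\ref{fact:Tail}, so that
$$L= \bigcup_{k \geq 0} v^{-k} \Fix_L(U) v^k.$$
By Fact~\ref{fact:Sources} applied to $u$, the subgroup $\Fix_L(U)$ is bounded. Lemma~\ref{lem:Norm} applied to $v^{-1}$ now shows that $L$ is bounded. This contradiction proves Claim~\ref{claim:Ray}.

From now on, we can assume that $\beta$ is a ray character $\chi$. Let $t$ and $Z$ be associated to $\chi$, and endow $N$ with the norm given by Lemma~\ref{lem:Norm}.

\begin{claim}\label{claim:Elliptic}
For every $g \in N$, the subgroup $\langle g \rangle$ is bounded.
\end{claim}

Set $u:=tg^{-q}$, where $q$ is so large that $\lambda_s(u)>0$ for every $s \in I(g)$. If $s \in I(u)$, then $\lambda_s(g) \geq 0$, so there is a subray of $R_s$ on which all the $g^k$, $k \geq 0$, act as translations. It follows that $g^k$ and $tg^kt^{-1}$ agree on a subray of $R_s$ that does not depend on $k$. Thus, the elements $g^{-k}\tau(g^k) \in L$, $k \geq 0$, fix pointwise a common $I(u)$-tail. As $\beta(u)=-1$, they form a bounded set by Fact~\ref{fact:Sources}. Claim~\ref{claim:Elliptic} then follows from (\ref{eq:Commutator}).

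If $s \in I(t) \backslash I_\chi$, then $\lambda_s$ does not vanish on $N$, since otherwise $\lambda_s|_G$ would be equal to $|\lambda_s(t)| \chi$. So we can fix $g \in N$ such that $\lambda_s(g) \neq 0$ for every $s \in I(t) \backslash I_\chi$. For $q$ large, we have
$$I(tg^q) \subset I_\chi \cup I(g).$$
Let $U_1 \subset Z_{<0}$ be an $I_\chi$-tail fixed pointwise by $g$, and let $U_2$ be the $I(g)$-tail given by Fact~\ref{fact:Tail}. For every $f \in \Fix_L(Z_{<0})$, the conjugate $g^kfg^{-k}$ fixes $U_1 \cup U_2$ pointwise when $k$ is large. Hence
$$\Fix_L(Z_{<0}) \subset \langle g \rangle \cdot \Fix_L(U_1 \cup U_2) \cdot \langle g \rangle.$$
The right-hand side is bounded, by Claim~\ref{claim:Elliptic} and by Fact~\ref{fact:Sources} applied to $tg^q$. Finally, every $f \in \Fix_G(Z_{<0})$ belongs to $N$ and satisfies $f^{-1}\tau(f) \in \Fix_L(Z_{<0})$. We conclude from (\ref{eq:Commutator}) that $\Fix_G(Z_{<0})$ is bounded.
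\end{proof}

\section{Patterns}\label{section:Patterns}

We now describe all the focal structures with a given Busemann morphism. Throughout the section, we fix a subgroup $G \leq H(S)$, a ray character $\chi$, and the associated $t$ and $Z$. We set
$$N:=\ker(\chi), \quad L:=G \cap \mathfrak{S}_\infty, \quad N_k:=\Fix_G(Z_{<k})=\tau^k(N_0).$$
Since $Z_{<k}$ and $\bigcup_{s \in I_\chi}R_s$ differ by a finite set, $N$ is the union of the $N_k$.

\subsection{From patterns to trees}

The identification of $Z$ with $\mathbb{Z} \times \{1,\ldots,m_\chi\}$ depends on the choice of an origin on each line. Changing the origins modifies the levels by a bounded amount, so it affects neither the patterns nor their admissibility.

Given a $t$-invariant partition of a union of lines $\Omega$ into finite sets, $\langle t \rangle$ permutes the pieces freely. If we pick one piece in each $\langle t \rangle$-orbit, their union meets each line of $\Omega$ exactly once. So the origins can be chosen in such a way that each piece lies in a single level. We say that such coordinates are \emph{adapted} to the partition.

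\begin{definition}
Let $(\Omega,K)$ be a pattern. In coordinates adapted to the $K$-orbits, we set
$$A_k(\Omega,K):= \{ g \in N \mid g \text{ agrees on } \Omega_{<k} \text{ with an element of } K\}, \quad k \in \mathbb{Z}.$$
\end{definition}

Because $K$ stabilises $\Omega_{<k}$, the set $A_k:=A_k(\Omega,K)$ is a subgroup. It contains $N_k$, and $\tau(A_k)=A_{k+1} \subset A_k$. Thus $A_0$ is confining, and we get a structure
$$\mathcal{T}(\Omega,K):= [A_0 \cup \{t\}] \in \mathcal{H}_\chi(G).$$
Other adapted coordinates replace $A_0$ with a subgroup lying between $A_c$ and $A_{-c}$ for some $c$, so they yield the same structure.

\begin{lemma}\label{lem:Order}
Let $(\Omega,K)$ and $(\Omega',K')$ be two admissible patterns. Then $\mathcal{T}(\Omega,K) \preceq \mathcal{T}(\Omega',K')$ if and only if $(\Omega,K) \leq (\Omega',K')$.
\end{lemma}

\begin{proof}
We endow each of $\Omega,\Omega'$ with its own adapted coordinates, and we denote by $A_k,A_k'$ the corresponding subgroups. If $(\Omega,K) \leq (\Omega',K')$, then $\Omega_{<0} \subset \Omega'_{<c}$ for some $c$, hence $A'_c \subset A_0$. We conclude by Lemma~\ref{lem:HNN}.

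Conversely, assume that $\mathcal{T}(\Omega,K) \preceq \mathcal{T}(\Omega',K')$. By Lemma~\ref{lem:HNN}, there exists $c$ such that $A'_{k+c} \subset A_k$ for every $k$. A point of $\Omega_{<k}$ has a finite orbit under $A_k$, and hence under $\Fix_N(\Omega'_{<k+c}) \subset A'_{k+c}$. According to (A2), it must belong to $\Omega'$. Thus $\Omega \subset \Omega'$.

Now, fix $u \in K'$ and $k \in \mathbb{Z}$. By (A1), some $g \in N$ agrees with $u$ on $\Omega'_{<k+c} \cup \Omega_{<k}$. Then $g \in A'_{k+c} \subset A_k$, so $u$ agrees on $\Omega_{<k}$ with an element of $K$. This holds for every $k$, so $u$ stabilises $\Omega$; and, as $K$ is closed, its restriction belongs to $K$.
\end{proof}

\subsection{From norms to patterns}

The following statement will show that every structure in $\mathcal{H}_\chi(G)$ comes from a pattern.

\begin{prop}\label{prop:Pattern}
Let $|\cdot|$ be a norm on $N$ that is contracted by $\tau$ and for which $N_0$ is bounded. There exists an admissible pattern $(\Omega,K)$ such that a subset of $N$ is bounded if and only if it lies in some $A_k(\Omega,K)$.
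\end{prop}

\begin{proof}
Notice that $\sup_{g \in N_k}|g| \to 0$ as $k \to +\infty$. For all $x,y \in \mathcal{R}(S)$, set
$$\delta(x,y):= \inf \{ |g| \mid g \in N, \ gx=y\} \in [0,+\infty].$$
This is a pseudo-metric, possibly with infinite values, and $\delta(tx,ty)=\theta \delta(x,y)$. The \emph{class} of a point $x$ is the set of the points at distance zero from $x$. We say that $x$ is \emph{isolated} if some ball of positive radius centred at $x$ is finite. Let $\Omega$ denote the set of the isolated points of $Z$. It is a union of lines.

\begin{claim}\label{claim:Classes}
The class of a point $x \in \Omega$ is a finite subset of $\Omega$.
\end{claim}

The class is finite and its points are isolated, so we only have to show that a point $y$ of the class belongs to $Z$. It is not periodic under $t$, since no non-trivial power of $t$ stabilises a finite set containing $x$. So, if $y \notin Z$, then $t^{-k}y$ goes to infinity in a ray $R_s$ with $s \in I(t) \backslash I_\chi$. As we have already seen, there exists $g \in N$ with $\lambda_s(g) \neq 0$. For $k$ large, $t^{-k}y$ has an infinite orbit under $\langle g \rangle$, so $y$ has an infinite orbit under $\tau^k(\langle g \rangle)$. But $\langle g \rangle$ lies in some $N_l$, so the norm tends to zero uniformly on $\tau^k(\langle g \rangle)$. This contradicts the fact that $y$ is isolated, and proves Claim~\ref{claim:Classes}.

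From now on, we use coordinates adapted to the partition of $\Omega$ into classes; the subgroup $N_0$ remains bounded. There exists $\epsilon_0>0$ such that, for each of the finitely many points of $\Omega$ of level $0$, the open ball of radius $\epsilon_0$ is reduced to the class of the point. Applying powers of $t$, we deduce that
\begin{equation}\label{eq:Small}
\text{if } |g|<\epsilon_0\theta^k, \text{ then } g \text{ stabilises every class contained in } \Omega_{<k}.
\end{equation}
The other lines behave in the opposite way. Let $D_k \subset \mathcal{R}(S)$ denote the union of the infinite $N_k$-orbits.

\begin{claim}\label{claim:Escape}
For all $x \in Z \backslash \Omega$, $k \in \mathbb{Z}$, and $\epsilon>0$, there exists $b \in L$ such that $|b|<\epsilon$ and $bx \in D_k$.
\end{claim}

The orbit $O:=Nx$ is infinite, so $t^aO=O$ for some $a \geq 1$ by Fact~\ref{fact:Orbit}. The function $\phi(y):=\delta(y,t^ay)$ is finite on $O$ and satisfies
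$$\phi(t^ay)=\theta^a\phi(y) \quad \text{and} \quad |\phi(y)-\phi(z)| \leq 2\delta(y,z).$$
So it vanishes on the periodic points, and it is a geometric progression along each of the finitely many infinite $\langle t^a \rangle$-orbits in $O$. If $\phi(x)>0$, it follows that
$$\{ y \in O \mid \phi(x)/2 \leq \phi(y) \leq 3\phi(x)/2\}$$
is finite. But this set contains the ball of radius $\phi(x)/4$ centred at $x$, which is not isolated. Therefore $\phi(x)=0$, and $\delta(x,t^{aj}x)=0$ for every $j \geq 0$.

Fix $g \in N$ with $gx=t^ax$, and $j \geq 0$ such that $\tau^{aj}(g) \in N_k$. For every $i \geq j$, the element $\tau^{ai}(g) \in N_k$ sends $t^{ai}x$ to $t^{a(i+1)}x$. Hence $t^{aj}x \in D_k$. Let $b' \in N$ be an element of norm $<\epsilon/2$ sending $x$ to $t^{aj}x$. For $i$ large, $\tau^i(b')$ fixes $x$, and the commutator $b:=b'\tau^i(b')^{-1}$ is the element we are looking for. This proves Claim~\ref{claim:Escape}.

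\begin{claim}\label{claim:Absorb}
The subgroup $\Fix_N(\Omega_{<0})$ is bounded.
\end{claim}

The map $g \mapsto g^{-1}\tau(g)$ sends $\Fix_N(\Omega_{<0})$ into $\Fix_L(\Omega_{<0})$. So, by (\ref{eq:Commutator}), it suffices to bound the norm of a non-trivial $g \in \Fix_L(\Omega_{<0})$. Let $r$ be the size of its support. Fix $0<\epsilon<\epsilon_0/(2r)$, and then $k \geq 0$ such that all the elements of $N_k$ have norm $<\epsilon$.

Let $F$ be a finite set containing a point $x \in Z_{<0} \backslash \Omega$. Notice that $N_k$ fixes $x$, so $x \notin D_k$. Let $b$ be given by Claim~\ref{claim:Escape}. Since its support is finite, Lemma~\ref{lem:Neumann} provides $p \in N_k$ such that $p(F \cap D_k)$ is disjoint from $\supp(b)$. Then $bp$ has norm $<2\epsilon$ and sends both $F \cap D_k$ and $x$ into $D_k$. So $bpF$ has more points in $D_k$ than $F$.

Starting from $F=\supp(g)$, this operation can be repeated at most $r$ times. We end up with an element $h \in N$ such that $|h|<\epsilon_0$ and such that $h \cdot \supp(g)$ is disjoint from $Z_{<0} \backslash \Omega$. It is also disjoint from $\Omega_{<0}$, because $h$ stabilises $\Omega_{<0}$ by (\ref{eq:Small}). Thus $hgh^{-1} \in N_0$, and
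$$|g| \leq 2\epsilon_0 + \sup_{f \in N_0} |f|.$$
This proves Claim~\ref{claim:Absorb}.

Let $K$ be the set of the $u \in \Sym^+(\Omega)$ such that, for all $k \in \mathbb{Z}$ and $\epsilon>0$, some element of $N$ of norm $<\epsilon$ agrees with $u$ on $\Omega_{<k}$. Such a permutation stabilises every class, and hence every $\Omega_{<k}$. It follows that $K$ is a subgroup with finite orbits and that our coordinates are adapted to these orbits. By its definition, $K$ is closed, is normalised by $t$, and satisfies (A1).

In order to verify (A2), let $x \in Z \backslash \Omega$. By Claim~\ref{claim:Escape}, there exists $b$ with $|b|<\epsilon_0$ such that $x$ has an infinite orbit under $b^{-1}N_0b$. By (\ref{eq:Small}), this subgroup fixes $\Omega_{<0}$ pointwise. This proves (A2) for $k=0$, and the general case follows by conjugating by $t^k$. So $(\Omega,K)$ is an admissible pattern. For short, we write $A_k:=A_k(\Omega,K)$.

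Every element of $A_0$ is the product of an element of norm $\leq 1$ with an element of $\Fix_N(\Omega_{<0})$. By Claim~\ref{claim:Absorb}, $A_0$ is bounded, and so is every $A_k$. Conversely, since the norm is contracted, the next claim implies that every bounded subset lies in some $A_k$.

\begin{claim}\label{claim:Ball}
There exists $\epsilon>0$ such that $A_1$ contains all the elements of norm $<\epsilon$.
\end{claim}

Otherwise, there exist $g_j \notin A_1$ with $|g_j| \to 0$. Let $k_j \leq 0$ be the largest integer such that $g_j \in A_{k_j}$. Replacing $g_j$ with $\tau^{-k_j}(g_j)$ does not increase its norm, so we can assume that $g_j \in A_0 \backslash A_1$. Let $u_j \in K$ agree with $g_j$ on $\Omega_{<0}$, and let $f_j \in N$ be an element of norm $<1/j$ that agrees with $u_j$ on $\Omega_{<1}$. As $f_j \in A_1$, we can replace $g_j$ with $f_j^{-1}g_j$ and assume that
$$g_j \in \Fix_N(\Omega_{<0}), \quad g_j \notin A_1, \quad |g_j| \to 0.$$
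By (\ref{eq:Small}), each level of $\Omega$ is stabilised by all but finitely many $g_j$. The levels are finite, so, after a diagonal extraction, there is a permutation $u \in \Sym^+(\Omega)$ such that, for every $k$, the $g_j$ eventually agree with $u$ on $\Omega_{<k}$. Then $u \in K$, and $g_j \in A_1$ for $j$ large. This contradiction proves Claim~\ref{claim:Ball} and the proposition.
\end{proof}

\subsection{The poset of hyperbolic structures}

We can now assemble the previous results.

\begin{proof}[Proof of Theorem~\ref{thm:Main}.]
Item $(i)$ follows from Lemma~\ref{lem:Lineal} and from the facts about lineal structures recalled in Section~\ref{section:Prelim}.

Let $\mathcal{X}$ be a focal structure. By Theorem~\ref{thm:Largest}, it belongs to $\mathcal{H}_\chi(G)$ for some ray character $\chi$, which is determined by the Busemann morphism, and $N_0$ is bounded. Apply Proposition~\ref{prop:Pattern} to the norm given by Lemma~\ref{lem:Norm}. We get an admissible pattern $(\Omega,K)$, and $\mathcal{X}=\mathcal{T}(\Omega,K)$ by Lemma~\ref{lem:HNN}. This proves $(ii)$.

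Applied to the zero norm, Proposition~\ref{prop:Pattern} yields an admissible pattern with $A_0=N$, i.e.\ with $\mathcal{T}(\Omega,K)=\mathcal{L}_\chi$. Therefore, $\mathcal{T}$ maps the admissible patterns onto $\mathcal{H}_\chi(G)$, and it is an isomorphism of posets according to Lemma~\ref{lem:Order}. The pattern $(Z,\{1\})$ is admissible and is the largest one, and it gives $[N_0 \cup \{t\}]$. Since every $\mathcal{T}(\Omega,K)$ dominates $\mathcal{L}_\chi$, this proves $(iii)$.

Finally, let $\mathcal{X} \preceq \mathcal{T}(\Omega,K)$ be non-trivial. If it is focal, it belongs to $\mathcal{H}_\chi(G)$ by Lemma~\ref{lem:HNN}. Otherwise, $\mathcal{X}=\mathcal{L}_\varphi$ for some morphism $\varphi$ that is bounded on $A_0$. Then $\varphi$ vanishes on $A_0$, and hence on $N$, so $\mathcal{X}=\mathcal{L}_\chi$. This proves $(iv)$.
\end{proof}

\section{Counting focal actions}

In this last section, we apply Theorem~\ref{thm:Main} to finite-index subgroups and to two kinds of extensions.

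\subsection{Subgroups of finite index}

Given a finite group $\Phi$, we denote by $\Phi(\!(z)\!)$ the group of the sequences $(u_k)_{k \in \mathbb{Z}}$ in $\Phi$ that are trivial for $k$ sufficiently negative. For $\Phi=\mathbb{Z}/p\mathbb{Z}$ with $p$ prime, this is the additive group of the field $\mathbb{F}_p(\!(z)\!)$, and the shift is the multiplication by $z$.

\begin{lemma}\label{lem:Count}
The poset $\mathcal{P}_m$ has two elements if $m=1$, is countably infinite if $m \in \{2,3\}$, and has at least $2^{\aleph_0}$ elements if $m \geq 4$.
\end{lemma}

\begin{proof}
Let $(\Omega,K)$ be a pattern. In adapted coordinates, $K$ is a closed shift-invariant subgroup of $\Phi(\!(z)\!)$, where $\Phi \leq \Sym(m)$ is the group induced by $K$ on the level $0$. In particular, $\mathcal{P}_1$ consists of $(\emptyset,\{1\})$ and $(Z,\{1\})$.

If $m \leq 3$, we claim that $K=\Phi(\!(z)\!)$. When $\Phi$ has prime order $p$, this is because a closed shift-invariant subgroup of $\mathbb{F}_p(\!(z)\!)$ is an ideal. The only other non-trivial case is $\Phi=\Sym(3)=C_3 \rtimes C_2$. Squaring an element of $K$ that has a coordinate of order three, we get a non-trivial element of $K \cap C_3(\!(z)\!)$. By the previous case, $K$ contains $C_3(\!(z)\!)$. Then $K \cap C_2(\!(z)\!)$ is non-trivial as well, so $K$ contains $C_2(\!(z)\!)$, which proves the claim. There are only countably many choices for $\Omega$, the origins, and $\Phi$, so $\mathcal{P}_m$ is countable.

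If $m \geq 2$ and $d \in \mathbb{Z}$, the elements of $\Sym^+(\mathbb{Z} \times \{1,2\})$ that stabilise each pair $\{(k,1),(k+d,2)\}$ define a pattern, and these patterns are pairwise distinct. If $m \geq 4$, let $\Phi \leq \Sym(4)$ be generated by $(1,2)$ and $(3,4)$. Then $\Phi(\!(z)\!)$ is a plane over $\mathbb{F}_2(\!(z)\!)$, and each of its $2^{\aleph_0}$ one-dimensional subspaces defines a pattern on $\mathbb{Z} \times \{1,\ldots,4\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:FiniteIndex}.]
First, notice that all the patterns are admissible for a subgroup of $H(S)$ that contains the finitary alternating group. Indeed, the complement of $\Omega_{<k}$ in $\mathcal{R}(S)$ is infinite, which gives (A2). In adapted coordinates, an element of $K$ restricts to a finitely supported permutation of $\Omega_{<k}$, which extends to an even one of $\mathcal{R}(S)$. This gives (A1).

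This applies to our finite-index subgroup $G$, because the finitary alternating group is infinite and simple. For $i \neq j$, the morphisms $\lambda_i$ and $\lambda_j$ have opposite signs on some element of $H_n$, and hence on some element of $G$. So the $\chi_i$ are pairwise distinct, $I_{\chi_i}=\{i\}$, and $m_{\chi_i}=m_i$. The conclusion follows from Theorem~\ref{thm:Main} and Lemma~\ref{lem:Count}, since a countable group has at most $2^{\aleph_0}$ generating sets.
\end{proof}

The same argument gives:

\begin{fact}\label{fact:Full}
If $S$ has at least two elements, then $H(S)$ has exactly one focal structure with Busemann morphism $\lambda_s$ for each $s \in S$, and no other focal structure.
\end{fact}

\subsection{Finite extensions}

For split extensions, the first assertion of our next statement is \cite[Proposition~5.3]{GT}.

\begin{cor}\label{cor:Virtual}
Let $\Gamma$ be a group with a finite-index normal subgroup $G$ that embeds into some $H(S)$. Restriction is a type-preserving isomorphism from $\mathcal{H}(\Gamma)$ to the poset of the structures of $G$ that are invariant under conjugation by $\Gamma$. Moreover, every focal structure of $\Gamma$ is given by an ascending HNN extension.
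\end{cor}

\begin{proof}
Fix a transversal $F \ni 1$ of $G$ in $\Gamma$. As $G$ is cobounded, a structure of $\Gamma$ restricts to an invariant structure of $G$ of the same type. A subset of $\Gamma$ is bounded if and only if it lies in $BF$ for some bounded $B \subset G$, so restriction is an embedding of posets. Conversely, let $[X] \in \mathcal{H}(G)$ be invariant, and set $X':=X^{\pm 1} \cup F^{\pm 1}$. An element of $G$ of length $r$ over $X'$ is a product of $r$ elements of $FX'F^{-1} \cap G$. This set lies in the union of a finite set with finitely many conjugates of $X^{\pm 1}$, so it is $[X]$-bounded. Hence $[X']$ is a hyperbolic structure that restricts to $[X]$.

Now, fix a focal structure of $\Gamma$. It is regular because $\Gamma$ is amenable. By Theorem~\ref{thm:Main}, its Busemann morphism $\beta$ has a cyclic image on $G$, and hence on $\Gamma$. Rescale it so that $\beta(\Gamma)=\mathbb{Z}$, fix $t$ with $\beta(t)=-1$, and let $B$ be the unit ball of the norm on $N:=\ker(\beta)$ given by Lemma~\ref{lem:Norm}. If $F' \ni 1$ is a transversal of $N \cap G$ in $N$, then
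$$A:=\langle B \rangle \subset \langle F'BF'^{-1} \cap G \rangle \cdot F'.$$
By Theorem~\ref{thm:Main} and Lemma~\ref{lem:HNN}, a bounded subset of $N \cap G$ generates a bounded subgroup. So $A$ is a bounded confining subgroup, and every bounded subset of $N$ lies in some $\tau^{k}(A)$. By Lemma~\ref{lem:HNN}, our structure is $\mathcal{T}(A)$.
\end{proof}

\subsection{Permutational Houghton groups}

We turn to Theorem~\ref{thm:Perm}, and we write $H_\Gamma:=H(S) \rtimes \Gamma$.

\begin{proof}[Proof of Theorem~\ref{thm:Perm}(i).]
Let $\mathcal{X}$ be a focal structure of $H_\Gamma$. Its Busemann quasimorphism $\beta$ is invariant under conjugation, vanishes on $\Gamma$, and is a morphism on the amenable group $H(S)$. So $h\gamma \mapsto \beta(h)$ is a morphism at bounded distance from $\beta$, and the two maps coincide by homogeneity. Thus $\mathcal{X}$ is regular, $\Gamma$ lies in $N:=\ker(\beta)$, and we can apply Lemma~\ref{lem:Norm} to some $t \in H(S)$.

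Every $g \in N$ is the product of $g\tau^k(g)^{-1} \in H(S)$ with $\tau^k(g)$, whose norm is $\leq 1$ for $k$ large. It follows that $H(S)$ is cobounded, so $\mathcal{X}$ restricts to a focal structure of $H(S)$. By Fact~\ref{fact:Full}, $\beta$ restricts to a positive multiple of $\lambda_s$ for a unique $s \in S$. As $\beta$ is invariant under conjugation, $\Gamma$ fixes $s$.

The point $s$ determines $\beta$ up to a positive factor, and, by Fact~\ref{fact:Full}, it determines the bounded subsets of $H(S)$. By (\ref{eq:Commutator}), a subset $B \subset N$ is bounded if and only if $\{g^{-1}\tau(g) \mid g \in B\} \subset H(S)$ is bounded. Therefore, by Lemma~\ref{lem:HNN}$(iii)$, $s$ determines $\mathcal{X}$.

Conversely, if $\Gamma$ fixes $s$, then $h\gamma \mapsto \lambda_s(h)$ is an epimorphism $H_\Gamma \twoheadrightarrow \mathbb{Z}$. Fix $s' \neq s$, and let $t$ translate the line $R_s \cup R_{s'}$ by one step towards $R_{s'}$. Then $\Fix_{H_\Gamma}(R_s)$ is a proper confining subgroup of the kernel, so it defines a focal structure associated to $s$. These structures are pairwise non-comparable by Lemma~\ref{lem:HNN}$(ii)$.
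\end{proof}

For the second item, we adapt Brown's argument for Houghton groups \cite[Section~5]{Bro}. We use his criterion \cite[Corollary~3.3]{Bro}: a group is of type $F_\infty$ if it acts on a contractible complex with cell-stabilisers of type $F_\infty$, and if the complex is an increasing union of invariant cocompact subcomplexes $P_d$ such that the connectivity of the pair $(P_d,P_{d-1})$ tends to infinity.

\begin{proof}[Proof of Theorem~\ref{thm:Perm}(ii).]
Let $P$ be the set of the injections $\rho : \mathcal{R}(S) \to \mathcal{R}(S)$ that agree outside a finite set with $(s,k) \mapsto (s,k+l(s))$ for some finitely supported $l : S \to \mathbb{Z}$. The image of $\rho$ misses a finite number $d(\rho)$ of points. For a finitely supported $a : S \to \mathbb{N}$, let $\sigma_a \in P$ be the map $(s,k) \mapsto (s,k+a(s))$. We order $P$ by declaring that $\rho \leq \rho\sigma_a$. Notice that $d(\rho\sigma_a)=d(\rho)+\sum_s a(s)$. Every element lies below some $\sigma_a$, so $P$ is directed and its order complex is contractible. Let $P_d$ be the subcomplex spanned by the $\rho$ with $d(\rho) \leq d$.

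The group $H_\Gamma$ acts on $P$ by $h\gamma \cdot \rho:=h\gamma\rho\gamma^{-1}$, preserving the order and the function $d$. The subgroup $H(S)$ acts transitively on each fibre of $d$, with finite stabilisers. So the stabiliser of $\rho$ in $H_\Gamma$ surjects onto $\Gamma$ with a finite kernel, and an element above $\gamma$ sends $\rho\sigma_a$ to $\rho\sigma_{a \circ \gamma^{-1}}$. Consequently, the stabiliser of a simplex $\rho<\rho\sigma_{a_1}<\cdots<\rho\sigma_{a_r}$ is, modulo a finite normal subgroup, the common stabiliser of $a_1,\ldots,a_r$ in $\Gamma$. The latter contains the pointwise stabiliser of the support of $a_r$ with finite index, so it is of type $F_\infty$. Similarly, $P_d$ is cocompact because $\Gamma$ has finitely many orbits in $S^d$.

The complex $P_d$ is obtained from $P_{d-1}$ by coning off the posets $\{\rho' \mid \rho'<\rho\}$ for $d(\rho)=d$. An element $\rho'<\rho$ is obtained by inserting some of the $d$ points missed by $\rho$ at the beginnings of the sequences $\rho(s,\cdot)$. The maximal such elements are the $\rho_{s,x}$, where a single missed point $x$ is inserted at the beginning of a single sequence $\rho(s,\cdot)$. A family of pairwise distinct elements $\rho_{s_i,x_i}$ has a lower bound if and only if the $s_i$ are pairwise distinct and the $x_i$ are pairwise distinct, and in this case it has a greatest lower bound. By the nerve theorem, $\{\rho' \mid \rho'<\rho\}$ is homotopy equivalent to the chessboard complex with $d$ rows and with columns indexed by $S$. A chessboard complex with $d$ rows and a finite number $\geq 2d-1$ of columns is $(d-2)$-connected \cite{BLVZ}. Taking a directed union, the same holds for infinitely many columns. So $(P_d,P_{d-1})$ is $(d-1)$-connected, and Brown's criterion applies.
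\end{proof}

The last assertion of Theorem~\ref{thm:Perm} follows from known properties of Thompson's groups. The group $T$ has no loxodromic element in any action on a hyperbolic space, and in particular no unbounded quasimorphism \cite{NL}. It has finitely many orbits of $r$-tuples of dyadic points, and the pointwise stabiliser of $r \geq 1$ such points is a product of $r$ copies of Thompson's group $F$. Finally, $F$ and $T$ are of type $F_\infty$ \cite{BG,Bro}.

\begin{remark}\label{remark:Plane}
Our arguments use repeatedly that an element of a Houghton group has only finitely many infinite orbits. Without this property, focal structures need not come from trees. Consider $\mathrm{FSym}(\mathbb{Z}^2) \rtimes \mathbb{Z}^2$, where $\mathrm{FSym}$ stands for the finitely supported permutations, and let $t$ and $v$ be the translations by $(1,0)$ and $(0,1)$. The formula
$$|\sigma v^k|:= \sum_{(i,j) \in \supp(\sigma)} 2^{-i}$$
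defines a norm on $N:=\mathrm{FSym}(\mathbb{Z}^2) \rtimes \langle v \rangle$ that is contracted by $\tau$. Its unit ball $Q$ satisfies $\tau(Q) \subsetneq Q$, $\tau(Q^2) \subset Q$, and $N=\bigcup_{k \geq 0}\tau^{-k}(Q)$. By \cite[Proposition~4.6]{CCMT}, $[Q \cup \{t\}]$ is a regular focal structure, whose Busemann morphism has kernel $N$. Its bounded subsets in $N$ are those of bounded norm. Now, $Q$ contains all the transpositions of $\{1\} \times \mathbb{Z}$, and these generate an unbounded subgroup. This cannot happen for a focal action on a tree, where a bounded subset of the kernel of the Busemann morphism has a common fixed point.
\end{remark}

\end{document}
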